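# A short proof of the Cohen–Westreich theorem on commutators in semisimple Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Westreich computed the generalized commutators $z_n$ of the integral of a semisimple Hopf algebra. They showed that each $z_n$ with $n\ge2$ generates the commutator subalgebra $H'$ as a left coideal subalgebra. We obtain the formula from a one-line matrix computation. We obtain generation by observing that a polynomial in $z_n$ already generates $H'$ as a left coideal. This also bounds the number of factors needed. The only theorem about Hopf algebras used in the proof is $S^2=\mathrm{id}$.

## 1. Statement and background

Let $H$ be a finite-dimensional semisimple Hopf algebra over an algebraically closed field $k$ of characteristic $0$, and write $\Delta h=\sum h_1\otimes h_2$. Let $\chi_i$ be the irreducible characters, $d_i$ their degrees, and $E_i$ the corresponding primitive central idempotents. The idempotent belonging to the counit $\varepsilon$ is the integral $\Lambda$, so $h\Lambda=\varepsilon(h)\Lambda$ and $\varepsilon(\Lambda)=1$.

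The dual algebra $H^*$ has two commuting actions on $H$, and $H$ has the adjoint action on itself:
$$p\rightharpoonup h=\sum h_1\,p(h_2),\qquad h\leftharpoonup p=\sum p(h_1)\,h_2,\qquad h\triangleright x=\sum h_1\,x\,Sh_2 .$$
A subspace $L$ is a *left coideal* if $\Delta L\subseteq H\otimes L$, or equivalently $L\leftharpoonup H^*\subseteq L$. Sums and products of left coideals are left coideals. We call $L$ *normal* if $H\triangleright L\subseteq L$, and we put $L^+=L\cap\ker\varepsilon$.

The *commutator subalgebra* $H'$, introduced by Burciu [Bu], is the smallest normal left coideal subalgebra $L$ for which $H/HL^+$ is commutative. Its existence is reproved below.

With $\Lambda^1,\dots,\Lambda^n$ copies of $\Lambda$, put
$$z_n=\sum \Lambda^1_1\cdots\Lambda^n_1\;S\Lambda^1_2\cdots S\Lambda^n_2,\qquad z_0=1 .$$

**Theorem.**

**(a)** For all $n\ge0$,
$$z_n=\sum_i d_i^{-2\lfloor n/2\rfloor}E_i .$$
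In particular, $z_2=\sum_i d_i^{-2}E_i$ is central and invertible, and $z_{2l+1}=z_{2l}=z_2^{\,l}$.

**(b)** For all $n\ge2$, the left coideal $C_n=z_n\leftharpoonup H^*$ generates the algebra $H'$. More precisely, if $r$ is the number of distinct degrees $d_i>1$, then
$$H'=k+C_n+C_n^2+\dots+C_n^{\,r}.$$

### Previous proofs

Apart from the bound $r$, this is the main result of Cohen and Westreich [CW1, Theorems 2.7, 2.8 and 2.12].

For (a), they use the Casimir identities of the symmetric algebra $H$ to get a recursion and to prove that $z_2$ is central. They then find its coefficients from Larson's orthogonality relations.

For (b), they first prove that all Hopf commutators together generate $H'$. They quote an earlier result to see that the algebra $N$ generated by $C_n$ is normal, and then apply (a) to the Hopf quotient $H/HN^+$. The existence of $H'$ and its description as an algebra of fixed points are taken from the literature. There they rest on the correspondence between normal coideal subalgebras and Hopf quotients, which uses [Ta] and the freeness theorem of [Sk].

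The later treatments I know follow the same lines. The quotient argument is extended to iterated commutators in [CW2, §2]. Wang and Li [WL, Proposition 3.5 and §5] recover the formula for $z_2$, again from a centrality computation followed by orthogonality.

### What is new

- Centrality, the recursion and the coefficients in (a) all come from the single identity (4) below. Orthogonality of characters is not used.
- Generation is reduced to polynomial interpolation. It needs no normality of $C_n$, no quotient Hopf algebra and no preliminary theorem on commutators. It also gives the bound $r$, which is not in [CW1].
- The existence and fixed-point description of $H'$ are proved directly, without freeness or the correspondence theorem.

Sections 2 and 3 replace the arguments of [CW1]. Section 4 proves the background on $H'$ that [CW1] quotes.

Several of the devices are old. Matrix units are used in proofs of the Frobenius–Mednykh formula for groups, for example in [Sn]. The interpolation is in the spirit of Brauer's proof of Burnside's theorem [Br]. Identity (6) is a special case of [CW3, Lemma 1.1]; in this case it needs no theory of integrals of coideal subalgebras.

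Besides elementary facts about finite-dimensional algebras, we use one standard theorem, on which the earlier proofs also rely.

**Larson–Radford theorem [LR].** *The antipode of a finite-dimensional semisimple Hopf algebra in characteristic $0$ satisfies $S^2=\mathrm{id}$.*

## 2. The formula for $z_n$

Since $h\Lambda=\varepsilon(h)\Lambda$ and $S^2=\mathrm{id}$, we have
$$\sum h\Lambda_1\otimes S\Lambda_2=\sum h_1\Lambda_1\otimes S(h_2\Lambda_2)h_3=\sum\Lambda_1\otimes (S\Lambda_2)h, \tag{1}$$
$$\sum (S\Lambda_2)\Lambda_1=S\Big(\sum (S\Lambda_1)\Lambda_2\Big)=1. \tag{2}$$

Identify the block $HE_i$ with the algebra of $d_i\times d_i$ matrices, with matrix units $e_{ab}$. For $X$ in this block, the matrix $\sum\Lambda_1XS\Lambda_2$ is central by (1) and has trace $\operatorname{tr}X$ by (2). Hence
$$\sum\Lambda_1\,X\,S\Lambda_2=\frac{\operatorname{tr}X}{d_i}\,E_i=\frac1{d_i}\sum_{a,b}e_{ab}\,X\,e_{ba}. \tag{3}$$

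Let $Y\in HE_i$. Using the last expression in (3) for $\Lambda^1$, and then the middle one for $\Lambda^2$, we get
$$\sum\Lambda^1_1\Lambda^2_1\,Y\,S\Lambda^1_2\,S\Lambda^2_2
=\frac1{d_i}\sum_{a,b}e_{ab}\sum\Lambda^2_1\,Ye_{ba}\,S\Lambda^2_2
=\frac1{d_i^2}\sum_{a,b}\operatorname{tr}(Ye_{ba})\,e_{ab}
=\frac{Y}{d_i^2}. \tag{4}$$

For $n\ge2$, take $Y=\Lambda^3_1\cdots\Lambda^n_1E_i$, multiply on the right by $S\Lambda^3_2\cdots S\Lambda^n_2$, and sum. This gives $z_nE_i=d_i^{-2}z_{n-2}E_i$. Since $z_0=z_1=1$, part (a) follows. ∎

## 3. Generation

First, $\Lambda\leftharpoonup H^*=H$. Indeed, $S(\Lambda\leftharpoonup H^*)$ is the space of right tensor factors of $\sum\Lambda_1\otimes S\Lambda_2$. It is a right ideal by (1), so it contains $1$ by (2).

Let $G\subseteq H^*$ be the group of characters of degree one, and put
$$t=\sum_{\sigma\in G}\sigma,\qquad e=\sum_{\sigma\in G}E_\sigma,\qquad K=\{h\in H:\ \sigma\rightharpoonup h=h\ \text{ for all }\sigma\in G\}.$$

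Both actions of $G$ on $H$ are by algebra automorphisms, so they permute the $E_i$ and preserve the $d_i$. Thus $K$ is a subalgebra, and $z_n\in K$ by (a).

Evaluating the elements of $G$ on both sides shows that $\sigma\rightharpoonup E_\tau=E_{\tau\sigma^{-1}}$ and $E_\tau\leftharpoonup\sigma=E_{\sigma^{-1}\tau}$ for $\sigma,\tau\in G$. Therefore
$$t\rightharpoonup E_\tau=e=E_\tau\leftharpoonup t\qquad(\tau\in G). \tag{5}$$
Averaging over $G$ projects $H$ onto $K$, and $\Lambda=E_\varepsilon$. Hence
$$K=t\rightharpoonup H=t\rightharpoonup\Lambda\leftharpoonup H^*=e\leftharpoonup H^*. \tag{6}$$
In other words, **$K$ is the smallest left coideal containing $e$.**

Now let $n\ge2$. By (a), $z_n$ equals $1$ on the blocks with $d_i=1$. On the other blocks it takes $r$ distinct scalar values, all different from $1$. Lagrange interpolation gives $e=P(z_n)$ for a polynomial $P$ of degree $r$.

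So the left coideal $k+C_n+\dots+C_n^{\,r}$ contains $e$, and hence contains $K$. It is also contained in $K$, because $K$ is a left coideal subalgebra containing $z_n$. Thus
$$K=k+C_n+\dots+C_n^{\,r}.$$
This proves (b) once we know that $K=H'$.

## 4. Proof that $K=H'$

For any normal subalgebra $L$, the left ideal $HL^+$ is two-sided, because $L^+$ is stable under $\triangleright$ and
$$xh=\sum h_3(Sh_2)\,x\,h_1=\sum h_2\,\big((Sh_1)\triangleright x\big).$$

**$K$ has the required properties.** It is a left coideal subalgebra. It is normal because, for $\sigma\in G$,
$$\sigma\rightharpoonup(h\triangleright x)=\sum h_1x_1(Sh_4)\,\sigma(h_2)\sigma(x_2)\sigma(Sh_3)=h\triangleright(\sigma\rightharpoonup x).$$
Since $1-e\in K^+$, the algebra $H/HK^+$ is a quotient of the commutative algebra $He$.

**$K$ is the smallest.** Let $L$ be a normal left coideal subalgebra with $H/HL^+$ commutative. By (6), it suffices to show that $e\in L$.

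The algebra $A=L\cap Z(H)$ is a product of copies of $k$, since $Z(H)$ is. So $A$ contains an idempotent $u\neq0$ with $cu=\varepsilon(c)u$ for all $c\in A$. This $u$ is a sum of some of the $E_i$. Take one of them, with simple module $V_i$.

For $x\in L$ we have $\Lambda\triangleright x\in A$, by normality and (1). Hence, by (3),
$$\varepsilon(x)E_i=(\Lambda\triangleright x)E_i=\frac{\chi_i(x)}{d_i}E_i .$$
So $V_i$, as an $L$-module, has character $d_i\varepsilon$. In characteristic $0$ the character of a module determines its composition factors, so all of them are the one-dimensional module $\varepsilon$. In particular, $L^+$ kills some nonzero $v\in V_i$.

The two-sided ideal $HL^+$ then kills $Hv=V_i$. Thus $V_i$ is a simple module over the commutative algebra $H/HL^+$, and $d_i=1$.

It follows that $u=\sum_{\tau\in B}E_\tau$ for a nonempty set $B\subseteq G$. By (5), $|B|\,e=u\leftharpoonup t\in L$. So $e\in L$, and the Theorem is proved. ∎

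## 5. Consequences

The following results of [CW1] are now immediate. Its further applications to iterated commutators and class sums are not treated here.

**Commutativity** ([CW1, Theorem 2.10]). Fix $n\ge2$. Since $\varepsilon$ has degree $1$, part (a) shows that $z_n$ is a scalar if and only if every $d_i=1$, that is, if and only if $H$ is commutative.

**Commutators generate $H'$** ([CW1, Propositions 2.2 and 2.5]). For $n\geq 2$ put $\{a^1,\dots,a^n\}=\sum a^1_1\cdots a^n_1\,Sa^1_2\cdots Sa^n_2$. Then
$$\Delta\{a^1,\dots,a^n\}=\sum a^1_1\cdots a^n_1\,Sa^1_3\cdots Sa^n_3\otimes\{a^1_2,\dots,a^n_2\},$$
and $\sigma(\{a^1,\dots,a^n\})=\varepsilon(a^1\cdots a^n)$ for $\sigma\in G$. So these commutators span a left coideal that lies in $K$ and contains $z_n$, hence $C_n$. By (b), $H'$ is spanned by products of at most $r$ of them.

For a finite group this says that every element of the derived subgroup is a product of at most $r$ commutators. I claim no novelty for that case; see the survey [KM] for bounds of this kind.

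**Counting functionals** ([CW1, Proposition 3.2 and Theorem 3.3]). Let $d=\dim H$ and $\lambda=\sum_i d_i\chi_i$. Define a linear bijection $\Psi:H\to H^*$ and a product on $H^*$ by
$$\Psi(h)(x)=\lambda\big((Sh)x\big),\qquad p\bullet q=d\,\Psi\big(\Psi^{-1}(p)\,\Psi^{-1}(q)\big).$$
The antipode permutes the $E_i$ and preserves the $d_i$, so $Sz_n=z_n$. For $l\ge1$, part (a) gives
$$f_l:=d^{2l-1}\Psi(z_{2l})=\sum_i\Big(\frac d{d_i}\Big)^{2l-1}\chi_i,\qquad f_1^{\bullet l}=d^{\,l-1}\Psi\big((dz_2)^l\big)=f_l .$$
Thus $f_l$ is a character whenever every $d_i$ divides $d$. By [EG], this divisibility holds when $H$ is quasitriangular.

For a group algebra, $\Psi(h)(g)$ is $d$ times the coefficient of $g$ in $h$. So $f_l(g)$ counts the ways to write $g$ as a product of $l$ commutators, and we recover Frobenius's formula.
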